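\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{DEF}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\p}{P}
\newcommand\s{\subseteq}
\newcommand\sq{\sqsubseteq}
\newcommand\br{\blacktriangleright}
\newcommand\gch{\textsf{\textup{GCH}}}
\newcommand\zfc{\textsf{\textup{ZFC}}}

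\title{The vanishing levels of Jensen's Souslin tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vanishing levels, Souslin tree, square, pressing down, subtle cardinal}
\subjclass[2020]{Primary 03E05. Secondary 03E45}

\begin{document}
\begin{abstract}
Rinot, Yadai and You determined which cardinals $\kappa$ carry, in $\mathsf L$,
a normal $\kappa$-Souslin tree with no vanishing levels.
We give a short proof of their theorem from Jensen's classical square and diamond.
The reason it works is that, by pressing down, Jensen's own Souslin tree
has no vanishing branches of uncountable cofinality.
The same argument turns their pump-up theorem for Souslin trees into an exact computation,
and shortens their characterization of the cardinals at which every limit level
of a Souslin tree can vanish.
\end{abstract}
\maketitle

\section{Introduction}

Let $\kappa$ be a regular uncountable cardinal.
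A \emph{$\kappa$-tree} is a tree $T$ of height $\kappa$ whose levels $T_\alpha$ have size less than $\kappa$.
It is \emph{normal} if each node has extensions on all higher levels,
\emph{splitting} if each node has at least two immediate successors,
and \emph{$\kappa$-Souslin} if it has neither chains nor antichains of size $\kappa$.
An \emph{$\alpha$-branch} is a chain whose set of heights is exactly $\alpha$.
It is \emph{vanishing} if no node of $T$ bounds it.

\begin{DEF}[\cite{RS23,RYY}]
For a $\kappa$-tree $T$ and a nonzero limit ordinal $\alpha<\kappa$:
\begin{itemize}
\item $\alpha\in V^-(T)$ iff $T$ has a vanishing $\alpha$-branch;
\item $\alpha\in V(T)$ iff each node of height less than $\alpha$ lies on a vanishing $\alpha$-branch.
\end{itemize}
\end{DEF}

Rinot and Shalev \cite{RS23} introduced $V(T)$ in order to extract guessing principles from a Souslin tree $T$,
and for that purpose one wants the set to be stationary.
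The first main theorem of Rinot, Yadai and You \cite{RYY} says that it may be empty, and says where.
Our aim is to give a simple proof of that theorem.

\begin{mainthm}[{\cite[Theorem~A]{RYY}}]\label{thma}
Assume $V=\mathsf L$ and that $\kappa$ is not weakly compact. The following are equivalent:
\begin{enumerate}
\item some normal $\kappa$-Souslin tree $T$ has $V(T)=\emptyset$;\footnote{Normality is tacit in this clause
in \cite{RYY}; compare Remark~2.2 and Definition~2.3(3) there.
It has to be understood, since adjoining an isolated node to any Souslin tree, even at $\aleph_1$,
makes $V(T)$ empty.}
\item some normal and splitting $\kappa$-tree $T$ has $V(T)=\emptyset$;
\item $\kappa$ is not the successor of a cardinal of countable cofinality.
\end{enumerate}
\end{mainthm}

The hard implication is $(3)\implies(1)$.
In \cite{RYY}, the tree is the disjoint sum of two Souslin trees whose vanishing levels
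are $E^\kappa_\omega$ and $E^\kappa_{\omega_1}$.
These are supplied by \cite[Theorem~5.9]{RYY}, which builds uniformly homogeneous, $\chi$-complete,
$\chi$-coherent, regressive trees from a proxy principle that guesses $\kappa$ many sets at once.
That principle is in turn obtained in $\mathsf L$ from squares with built-in diamonds \cite{BR17,BR19}.
One could shorten this route by quoting the coherent Souslin tree of \cite[Proposition~2.5]{BR17},
whose vanishing levels are computed in \cite[Remark~2.20]{RS23},
but that tree rests on the same strong guessing.

We keep the idea of taking a sum, and show that neither coherence of the tree, homogeneity,
nor a proxy principle is needed.
In Jensen's construction \cite[\S6]{Jen72}, each node on a limit level is the canonical continuation,
along a square sequence, of a node below it.
Pressing down then shows that every branch of uncountable cofinality is itself canonical,
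so it does not vanish.
Only levels of countable cofinality remain, and at these one can afford to keep all branches.
Two runs of the construction, keeping all branches on complementary subsets of $E^\kappa_\omega$,
give two trees with disjoint sets of vanishing levels.

The construction is thus Jensen's, and keeping all branches at levels of small cofinality is a standard device.
Pressing down is applied to coherent trees in \cite[Lemma~5.3]{RYY},
and an early use of square to control the branches of a tree is Todor\v{c}evi\'c's
construction of trees without Aronszajn or Cantor subtrees \cite{Tod81}.
What we add is that these classical tools already prove Theorem~\ref{thma}.

The same method handles the next two main theorems of \cite{RYY}.

\begin{mainthm}[{\cite[Theorem~B]{RYY}}]\label{thmb}
Assume $V=\mathsf L$ and that $\kappa$ is not weakly compact. The following are equivalent:
\begin{enumerate}
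\item some $\kappa$-Souslin tree $T$ has $V(T)=\acc(\kappa)$;
\item some $\kappa$-tree $T$ has $V(T)=\acc(\kappa)$;
\item $\kappa$ is not subtle.
\end{enumerate}
\end{mainthm}

Theorem~C of \cite{RYY} derives from $\p(\kappa,2,{\sq^*},1)$,\footnote{See Definition~\ref{proxy}.}
for each $\kappa$-tree $K$, a Souslin tree $T$ such that $V(T)$ is stationary
and covers $V^-(K)$ modulo a club. Pressing down yields the exact value.

\begin{mainthm}\label{thmc}
If $\p(\kappa,2,{\sq^*},1)$ holds, then for every $\kappa$-tree $K$
there is a normal and splitting $\kappa$-Souslin tree $T$ with
$$V(T)=V^-(T)=V^-(K)\cup E^\kappa_\omega.$$
\end{mainthm}

Theorems D--F of \cite{RYY} are not treated here.

\subsection{Organization of this paper}
Section~\ref{sec2} proves Theorem~\ref{thma}.
Section~\ref{sec3}, on which that proof does not depend, proves Theorem~\ref{thmc}
and deduces Theorem~\ref{thmb}.
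Beyond textbook set theory, the only result we quote is Fact~\ref{jensen}.

\subsection{Notation and conventions}
For a set of ordinals $C$, put $\acc(C):=\{\beta\in C\mid \sup(C\cap\beta)=\beta>0\}$
and $\nacc(C):=C\setminus\acc(C)$.
We write $E^\kappa_\chi$ for $\{\alpha<\kappa\mid\cf(\alpha)=\chi\}$,
and $T\restriction A$ for the set of nodes of $T$ whose height is in $A$.

A \emph{tree on $\Sigma$} is a subset $T$ of ${}^{<\kappa}\Sigma$ closed under initial segments
and ordered by inclusion.
For $\alpha\in\acc(\kappa)$, we identify its $\alpha$-branches with the members of
$$\mathcal B_\alpha:=\{f\in{}^\alpha\Sigma\mid f\restriction\gamma\in T\text{ for all }\gamma<\alpha\}.$$
The vanishing ones are those outside $T_\alpha$.
The word \emph{least}, applied to nodes, refers to a fixed well-ordering of ${}^{<\kappa}\Sigma$.

We use three standard facts.
\begin{itemize}
\item A splitting $\kappa$-tree with no antichain of size $\kappa$ is $\kappa$-Souslin.
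\item \emph{Pressing down.} If $\cf(\alpha)>\omega$, then every regressive function on a club in $\alpha$
is bounded below $\alpha$ on some cofinal subset of that club.
\item \emph{Guessing antichains.} If $\diamondsuit(S)$ holds and $2\le|\Sigma|\le\kappa$,
then there is a sequence $\langle\Omega_\alpha\mid\alpha\in S\rangle$ such that,
whenever $A$ is a maximal antichain of a $\kappa$-tree $T$ on $\Sigma$,
for stationarily many $\alpha\in S$ the set $\Omega_\alpha$ equals $A\cap(T\restriction\alpha)$
and is a maximal antichain of $T\restriction\alpha$.
\end{itemize}
For the last one, transfer a $\diamondsuit(S)$-sequence along a bijection $\pi:\kappa\to{}^{<\kappa}\Sigma$.
For club many $\alpha$, we have $T\cap\pi[\alpha]=T\restriction\alpha$
and $A\cap(T\restriction\alpha)$ is maximal in $T\restriction\alpha$.

\section{Trees with no vanishing levels}\label{sec2}

The work of this section is done in Lemma~\ref{main}.
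Its input is the following theorem of Jensen.

\begin{fact}[Jensen, {\cite[\S\S5--6]{Jen72}}; see also {\cite[Chapters III, IV and VII]{Dev84}}]\label{jensen}
Assume $V=\mathsf L$. Then $\gch$ holds, and:
\begin{enumerate}
\item $\diamondsuit(S)$ holds for every stationary $S\s\kappa$.
\item If $\kappa$ is not weakly compact, then there are a stationary $E\s E^\kappa_\omega$
and clubs $C_\alpha\s\alpha$, for $\alpha\in\acc(\kappa)$, such that
$$\beta\in\acc(C_\alpha)\implies \beta\notin E\text{ and }C_\beta=C_\alpha\cap\beta.$$
\item If $\kappa=\lambda^+$, then $\square_\lambda$ holds: there are clubs $c_\alpha\s\alpha$
of order-type at most $\lambda$, for $\alpha\in\acc(\kappa)$,
with $c_\beta=c_\alpha\cap\beta$ whenever $\beta\in\acc(c_\alpha)$.
\end{enumerate}
\end{fact}

In Clause~(2), Jensen finds $E$ inside any prescribed stationary set of limit ordinals;
we only need $E^\kappa_\omega$.
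For $\kappa=\aleph_1$, Clauses (2) and (3) are witnessed by ladders of order-type $\omega$.
Clause~(3) is used only for Theorem~\ref{thmb}.

\begin{lemma}\label{main}
Suppose that:
\begin{itemize}
\item $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$;
\item $E$ and $\langle C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ are as in Fact~\ref{jensen}(2);
\item $F\s E^\kappa_\omega$ and $\diamondsuit(E\setminus F)$ holds.
\end{itemize}
Then there is a normal and splitting $\kappa$-Souslin tree $T\s{}^{<\kappa}2$ such that:
\begin{enumerate}
\item $V^-(T)\cap F=\emptyset$;
\item if $F\s E$, then $V^-(T)\s E^\kappa_\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\langle\Omega_\alpha\mid\alpha\in E\setminus F\rangle$ guess antichains of trees on $2$.
We build $T$ level by level, keeping it normal and keeping its levels of size less than $\kappa$.
Put $T_0:=\{\emptyset\}$ and $T_{\alpha+1}:=\{t{}^\smallfrown\langle i\rangle\mid t\in T_\alpha,\ i<2\}$.

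Let $\alpha\in\acc(\kappa)$.
For each $x\in T\restriction C_\alpha$, we define a branch $b^\alpha_x\in\mathcal B_\alpha$
by climbing along $C_\alpha$.
Start at $x$. To pass from one point of $C_\alpha$ to the next,
move to the least extension of the current node on the new level.
At accumulation points of $C_\alpha$, and finally at $\alpha$, take unions. Then:

$\br$ If $\alpha\in F$, let $T_\alpha:=\mathcal B_\alpha$.

$\br$ If $\alpha\in E\setminus F$ and $\Omega_\alpha$ is a maximal antichain of $T\restriction\alpha$, let
$$T_\alpha:=\{b^\alpha_x\mid x\in T\restriction C_\alpha\text{ extends an element of }\Omega_\alpha\}.$$

$\br$ Otherwise, let $T_\alpha:=\{b^\alpha_x\mid x\in T\restriction C_\alpha\}$.

We must check that the climb stays inside the tree.
At $\beta\in\acc(C_\alpha)$ above $\dom(x)$, the union taken is $b^\beta_x$,
because $C_\beta=C_\alpha\cap\beta$.
As $\beta\notin E$, the level $T_\beta$ was given by the first or the third case,
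so it contains $b^\beta_x$. Thus $b^\alpha_x$ is well defined, and:
\begin{itemize}
\item[(a)] $b^\alpha_x\restriction\beta=b^\beta_x$ for all $\beta\in\acc(C_\alpha)$ above $\dom(x)$;
\item[(b)] if $y=b^\alpha_x\restriction\gamma$ with $\gamma\in C_\alpha\setminus\dom(x)$,
then $b^\alpha_y=b^\alpha_x$.
\end{itemize}
Clause~(b) holds because the rest of the climb depends only on the current node.

Every node of $T\restriction\alpha$ extends to some $x\in T\restriction C_\alpha$,
and in the second case $x$ can be chosen above an element of $\Omega_\alpha$.
So normality is preserved.
Also $|T_\alpha|\le|T\restriction\alpha|^{\aleph_0}<\kappa$, using $\cf(\alpha)=\omega$ in the first case.
Hence $T$ is a normal and splitting $\kappa$-tree, and Clause~(1) holds by construction.

To see that $T$ is Souslin, let $A$ be a maximal antichain.
Pick $\alpha\in E\setminus F$ such that $\Omega_\alpha=A\cap(T\restriction\alpha)$
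is a maximal antichain of $T\restriction\alpha$.
Every node of $T_\alpha$ extends an element of $\Omega_\alpha$,
so $A\s T\restriction\alpha$ and $|A|<\kappa$.
Clause~(2) is the following claim.

\begin{claim}\label{press}
If $F\s E$ and $\cf(\alpha)>\omega$, then $\mathcal B_\alpha=T_\alpha$.
\end{claim}
\begin{proof}
Let $f\in\mathcal B_\alpha$.
Each $\beta\in\acc(C_\alpha)$ lies outside $E$, hence outside $F$,
so $f\restriction\beta=b^\beta_{f\restriction h(\beta)}$ for some $h(\beta)\in C_\beta$.
By pressing down, there is $\gamma\in C_\alpha$ such that $h(\beta)\le\gamma<\beta$
for cofinally many $\beta\in\acc(C_\alpha)$.
For each such $\beta$ we have $\gamma\in C_\beta$, so (b) and (a) give
$$f\restriction\beta=b^\beta_{f\restriction\gamma}=b^\alpha_{f\restriction\gamma}\restriction\beta.$$
Therefore $f=b^\alpha_{f\restriction\gamma}$.
This is in $T_\alpha$, since $\alpha\notin E^\kappa_\omega$ falls under the third case.
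\end{proof}
The lemma is proved.
\end{proof}

We also need to know how $V(T)$ behaves under restriction to a club.

\begin{lemma}\label{club}
Let $T$ be a normal $\kappa$-tree, and let $\langle\delta_i\mid i<\kappa\rangle$
be the increasing enumeration of a club $D\s\kappa$.
Then $T\restriction D$ is a normal $\kappa$-tree, and
$V(T\restriction D)=\{i\in\acc(\kappa)\mid\delta_i\in V(T)\}$.
\end{lemma}
\begin{proof}
The $i^{\text{th}}$ level of $T\restriction D$ is $T_{\delta_i}$.
For $i\in\acc(\kappa)$, restriction to $D$ is a bijection from the $\delta_i$-branches of $T$
onto the $i$-branches of $T\restriction D$, and it matches the vanishing ones.
By normality, each node of $T\restriction\delta_i$ has an extension in $T\restriction(D\cap\delta_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
$(3)\implies(1)$: By (3) and $\gch$, $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$.
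Take $E$ from Fact~\ref{jensen}(2), and $S\s E$ such that $S$ and $E\setminus S$ are both stationary.
Diamond holds on both sets, so we may apply Lemma~\ref{main} twice:
\begin{itemize}
\item with $F:=S$, to get a tree $T^0$ such that $V^-(T^0)\s E^\kappa_\omega\setminus S$;
\item with $F:=E^\kappa_\omega\setminus S$, to get a tree $T^1$ such that
$V^-(T^1)$ is disjoint from $E^\kappa_\omega\setminus S$.
\end{itemize}
Put $T:=\{\emptyset\}\cup\{\langle i\rangle{}^\smallfrown t\mid i<2,\ t\in T^i\}$.
This is a normal and splitting $\kappa$-Souslin tree, and the new root does not alter infinite heights.
If $\alpha\in V(T)$, then vanishing $\alpha$-branches pass through both $\langle0\rangle$ and $\langle1\rangle$.
So $V(T)\s V^-(T^0)\cap V^-(T^1)=\emptyset$.

$(1)\implies(2)$: Let $T$ be as in (1).
It is normal and has no $\kappa$-branch, so each node has two incomparable extensions.
By normality and the regularity of $\kappa$, there is a club $D$ such that,
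for all $\gamma<\delta$ in $D$, each node of $T_\gamma$ has two extensions in $T_\delta$.
Then $T\restriction D$ is splitting, and Lemma~\ref{club} applies.

$(2)\implies(3)$: This is the counting argument behind \cite[Corollary~2.11]{RYY}.
Suppose that $\kappa=\lambda^+$ with $\cf(\lambda)=\omega$, and let $T$ be a normal and splitting $\kappa$-tree.
A node $x\in T_\gamma$ has at least $\lambda$ extensions in $T_{\gamma+\lambda}$:
fix one of them, branch off from it at height $\gamma+\xi+1$ for each $\xi<\lambda$,
and extend to height $\gamma+\lambda$.
Let $\alpha$ be the ordinal product $\lambda\cdot\omega$.
Iterating $\omega$ times, we see that each node of $T\restriction\alpha$
lies on at least $\lambda^{\aleph_0}$ many $\alpha$-branches.
At most $|T_\alpha|\le\lambda$ of these are bounded, and $\lambda<\lambda^{\aleph_0}$ by K\"onig's theorem.
So $\alpha\in V(T)$.
\end{proof}

\begin{remark}
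The implications $(1)\implies(2)\implies(3)$ were proved in $\zfc$.
By Lemma~\ref{club}, Clause~(2) is unchanged if $V(T)$ is only required to be nonstationary.
This recovers the expanded form of the theorem given in \cite[Theorem~5.10]{RYY}.
\end{remark}

\section{Prescribing the vanishing levels}\label{sec3}

In this section the climb along $C_\alpha$ also records a branch of a given tree $K$,
an idea taken from \cite[Theorem~3.7]{RYY},
and antichains are sealed by the microscopic method of Brodsky and Rinot \cite{BR17}.
We ask a node to obey the climbing rule only on a tail of $C_\alpha$.
This lets us use a $\sq^*$-coherent sequence as it stands,
without the conversion theorem quoted in the proof of \cite[Theorem~3.7]{RYY}.

\begin{defn}[\cite{BR17}]\label{proxy}
$\p(\kappa,2,{\sq^*},1)$ asserts that $\diamondsuit(\kappa)$ holds
and that there are clubs $C_\alpha\s\alpha$, for $\alpha\in\acc(\kappa)$, such that:
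\begin{itemize}
\item[(i)] if $\beta\in\acc(C_\alpha)$, then
$C_\beta\setminus\varepsilon=(C_\alpha\cap\beta)\setminus\varepsilon$ for some $\varepsilon<\beta$;
\item[(ii)] for every cofinal $B\s\kappa$, stationarily many $\alpha\in\acc(\kappa)$
satisfy $\sup(\nacc(C_\alpha)\cap B)=\alpha$.
\end{itemize}
\end{defn}

The following is Theorem~\ref{thmc}.

\begin{thm}\label{exact}
Suppose that $\p(\kappa,2,{\sq^*},1)$ holds and that $K$ is a $\kappa$-tree.
Then some normal and splitting $\kappa$-Souslin tree $T$ has $V(T)=V^-(T)=V^-(K)\cup E^\kappa_\omega$.
\end{thm}
\begin{proof}
We may assume that $0\notin K$.
Fix clubs $C_\alpha$ as in Definition~\ref{proxy},
and let $\langle\Omega_\beta\mid\beta<\kappa\rangle$ guess antichains of trees on $K\cup\{0\}$.
For a branch $H$ of $K$, write $H(\gamma)$ for its node of height $\gamma$.

As before, we build a normal tree $T$ level by level. Put $T_0:=\{\emptyset\}$ and
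$$T_{\gamma+1}:=\{t{}^\smallfrown\langle a\rangle\mid t\in T_\gamma,\ a\in K_\gamma\cup\{0\}\}.$$
Once $T_\delta$ is defined, for $s\in T\restriction(\delta+1)$ let $e_\delta(s)$ be the least node of $T_\delta$
that extends both $s$ and an element of $\Omega_\delta$.
If there is none, let it be the least node of $T_\delta$ extending $s$.

Let $\alpha\in\acc(\kappa)$, and let $H$ be an $\alpha$-branch of $K$.
Say that $f\in\mathcal B_\alpha$ \emph{follows $H$ from $\varepsilon$} if,
for all consecutive points $\gamma<\delta$ of $C_\alpha\setminus\varepsilon$,
$$f(\gamma)=H(\gamma)\quad\text{and}\quad f\restriction\delta=e_\delta(f\restriction(\gamma+1)).$$
Say that $f$ \emph{follows $H$} if this holds for some $\varepsilon<\alpha$.
Note that $f$ follows at most one $H$. Define
$$T_\alpha:=\{f\in\mathcal B_\alpha\mid f\text{ follows a non-vanishing $\alpha$-branch of }K\}.$$

\begin{claim}\label{climb}
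For every $\alpha$-branch $H$ of $K$, each $x\in T\restriction\alpha$
extends to some $f\in\mathcal B_\alpha$ that follows $H$.
\end{claim}
\begin{proof}
Extend $x$ so that $\dom(x)\in C_\alpha$, and climb along $C_\alpha$.
For consecutive points $\gamma<\delta$, pass from the current node $t\in T_\gamma$
to $e_\delta(t{}^\smallfrown\langle H(\gamma)\rangle)$. At limits, take unions.
By (i), the union formed at $\beta\in\acc(C_\alpha)$ follows the $\beta$-branch $H\restriction\beta$.
That branch is bounded by $H(\beta)$, so the union is in $T_\beta$ and the climb can continue.
\end{proof}

As $K_\alpha\neq\emptyset$, the claim shows that normality is preserved.
A function that follows $H$ from $\varepsilon$ is determined by $H$
and its restriction to $\min(C_\alpha\setminus\varepsilon)$.
Hence $|T_\alpha|\le|K_\alpha|\cdot|T\restriction\alpha|<\kappa$,
and $T$ is a normal and splitting $\kappa$-tree.

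\begin{claim}
$T$ is $\kappa$-Souslin.
\end{claim}
\begin{proof}
Let $A$ be a maximal antichain.
Let $B$ be the stationary set of those $\delta\in\acc(\kappa)$ for which
$\Omega_\delta=A\cap(T\restriction\delta)$ is a maximal antichain of $T\restriction\delta$.
By (ii), fix $\alpha\in\acc(\kappa)$ with $\sup(\nacc(C_\alpha)\cap B)=\alpha$.
Given $f\in T_\alpha$, we can find consecutive points $\gamma<\delta$ of $C_\alpha$
with $\delta\in B$ and $f\restriction\delta=e_\delta(f\restriction(\gamma+1))$.
The node $f\restriction(\gamma+1)$ is comparable with an element of $\Omega_\delta$,
so, by normality and the definition of $e_\delta$, the node $f\restriction\delta$ extends an element of $A$.
Thus $A\s T\restriction\alpha$.
\end{proof}

\begin{claim}
$V^-(K)\cup E^\kappa_\omega\s V(T)$.
\end{claim}
\begin{proof}
Let $\alpha\in V^-(K)\cup E^\kappa_\omega$ and $x\in T\restriction\alpha$.

$\br$ If $K$ has a vanishing $\alpha$-branch $H$,
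use Claim~\ref{climb} to get $f\supseteq x$ that follows $H$.
It follows no other branch, so $f\notin T_\alpha$.

$\br$ If $\cf(\alpha)=\omega$, use normality $\omega$ times to get $f\supseteq x$ in $\mathcal B_\alpha$
with $f(\gamma)=0$ for cofinally many $\gamma\in C_\alpha$.
It follows no branch of $K$, so $f\notin T_\alpha$.
\end{proof}

\begin{claim}
$V^-(T)\s V^-(K)\cup E^\kappa_\omega$.
\end{claim}
\begin{proof}
Suppose that $\cf(\alpha)>\omega$ and $\alpha\notin V^-(K)$, and let $f\in\mathcal B_\alpha$.
For each $\beta\in\acc(C_\alpha)$, choose $h(\beta)<\beta$ so large that
$C_\beta\setminus h(\beta)=(C_\alpha\cap\beta)\setminus h(\beta)$
and $f\restriction\beta$ follows some $\beta$-branch of $K$ from $h(\beta)$.
By pressing down, there is $\varepsilon<\alpha$ with $h(\beta)\le\varepsilon$ for cofinally many $\beta$.
Any two points of $C_\alpha\setminus\varepsilon$ lie below such a $\beta$.
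Consequently the values $f(\gamma)\in K_\gamma$, for $\gamma\in C_\alpha\setminus\varepsilon$, form a chain,
and $f$ follows from $\varepsilon$ the $\alpha$-branch which this chain generates.
That branch is non-vanishing, so $f\in T_\alpha$.
\end{proof}

Since $V(T)\s V^-(T)$, the three sets coincide.
\end{proof}

Recall that $\kappa$ is \emph{subtle} if, whenever $D\s\kappa$ is a club and $A_\alpha\s\alpha$
for each $\alpha\in D$, there are $\alpha<\beta$ in $D$ with $A_\alpha=A_\beta\cap\alpha$.
The passage between such sequences and trees in the next proof is that of \cite[Lemma~2.17]{RYY}.
At successor cardinals, the familiar device of tagging a square sequence with its order-types
replaces the analysis of special trees in \cite[Theorem~2.24]{RYY}.

\begin{proof}[Proof of Theorem~\ref{thmb}]
$(1)\implies(2)$ is trivial.

$(2)\implies(3)$: Let $T$ be as in (2). We may assume that its set of nodes is $\kappa$,
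so that $D:=\{\alpha\in\acc(\kappa)\mid T\restriction\alpha=\alpha\}$ is a club.
For $\alpha\in D$, let $A_\alpha\s\alpha$ be a vanishing $\alpha$-branch.
If $\alpha<\beta$ are in $D$, then $A_\beta\cap\alpha$ is a bounded $\alpha$-branch,
so it differs from $A_\alpha$.

$(3)\implies(1)$: First we check $\p(\kappa,2,{\sq^*},1)$.
Take $E$ and the clubs $C_\alpha$ from Fact~\ref{jensen}(2),
and a $\diamondsuit(E)$-sequence $\langle Z_\alpha\mid\alpha\in E\rangle$.
Whenever $\alpha\in E$ and $Z_\alpha$ is a cofinal subset of $\alpha$,
replace $C_\alpha$ by a cofinal subset of $Z_\alpha$ of order-type $\omega$.
This secures (ii). Clause~(i) still holds, because the new sets have no accumulation points
and the old ones have none in $E$.

Next we find a club $D\s\acc(\kappa)$ and functions $k_\beta$ with domain $\beta$, for $\beta\in D$,
such that $k_\alpha\neq k_\beta\restriction\alpha$ for all $\alpha<\beta$ in $D$, and
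$$K:=\{k_\beta\restriction\gamma\mid\beta\in D,\ \gamma<\beta\}$$
has levels of size less than $\kappa$.

$\br$ If $\kappa$ is a limit cardinal, then it is a strong limit by $\gch$.
Use the characteristic functions of a sequence witnessing that $\kappa$ is not subtle.

$\br$ If $\kappa=\lambda^+$, let $D:=\acc(\kappa)$ and take the clubs $c_\beta$ of Fact~\ref{jensen}(3).
Let $k_\beta(\gamma)$ be $(\otp(c_\beta),1)$ if $\gamma\in c_\beta$, and $(\otp(c_\beta),0)$ otherwise.
If $k_\alpha=k_\beta\restriction\alpha$ with $\alpha<\beta$,
then $c_\alpha$ is a proper initial segment of $c_\beta$ with the same order-type, which is impossible.
For $\gamma<\beta$, the set $c_\beta\cap\gamma$ is either finite
or the union of a finite set and some $c_\delta$ with $\delta\le\gamma$.
As $\otp(c_\beta)\le\lambda$, it follows that $|K_\gamma|\le\lambda$.

In both cases $K$ is a $\kappa$-tree, and $k_\alpha$ is a vanishing $\alpha$-branch of $K$ for each $\alpha\in D$.
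Theorem~\ref{exact} gives a normal $\kappa$-Souslin tree $T$ with $V(T)\supseteq D$.
Then $T\restriction D$ is $\kappa$-Souslin, and $V(T\restriction D)=\acc(\kappa)$ by Lemma~\ref{club}.
\end{proof}

\begin{thebibliography}{RYY23}

\bibitem[BR17]{BR17}
A.~M. Brodsky and A.~Rinot,
\emph{A microscopic approach to Souslin-tree constructions, Part~I},
Ann. Pure Appl. Logic \textbf{168} (2017), 1949--2007.

\bibitem[BR19]{BR19}
A.~M. Brodsky and A.~Rinot,
\emph{Distributive Aronszajn trees},
Fund. Math. \textbf{245} (2019), 217--291.

\bibitem[Dev84]{Dev84}
K.~J. Devlin,
\emph{Constructibility},
Perspectives in Mathematical Logic, Springer-Verlag, Berlin, 1984.

\bibitem[Jen72]{Jen72}
R.~B. Jensen,
\emph{The fine structure of the constructible hierarchy},
Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem[RS23]{RS23}
A.~Rinot and R.~Shalev,
\emph{A guessing principle from a Souslin tree, with applications to topology},
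Topology Appl. \textbf{323} (2023), 108296.

\bibitem[RYY23]{RYY}
A.~Rinot, S.~Yadai and Z.~You,
\emph{The vanishing levels of a tree},
arXiv:2309.03821. Numbering refers to the version of September 2023.

\bibitem[Tod81]{Tod81}
S.~Todor\v{c}evi\'c,
\emph{Trees, subtrees and order types},
Ann. Math. Logic \textbf{20} (1981), 233--268.

\end{thebibliography}
\end{document}
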